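# A short algebraic proof of the Tsuchiya–Wood theorem on the triplet algebras $\mathcal W_{p,q}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsuchiya and Wood proved that the triplet algebra $\mathcal W_{p,q}$ is $C_2$-cofinite, computed relations in its Zhu algebra, and classified its simple modules. We prove these results for all coprime $p,q\ge2$ by counting Virasoro singular vectors. The proof uses no twisted cycles, Selberg integrals, Jack polynomials, deformations or tensor categories. Apart from general vertex algebra theory, it needs only classical facts about the Virasoro algebra, chiefly the Feigin–Fuchs description of Fock modules. It also gives a short proof that $\operatorname{Aut}\mathcal W_{p,q}=PGL_2(\mathbb C)$.

## 1. The theorem and previous work

Fix coprime $p,q\ge2$ and put $\alpha=\sqrt{2pq}$. Let $[J_m,J_n]=m\delta_{m+n,0}$. For $x\in\mathbb C$, let $F_x$ be the Fock module generated by $|x\rangle$, with $J_0=(x+q-p)/\alpha$. The vacuum is $\mathbf 1=|p-q\rangle$. We use the conformal vector $T=(\frac12J_{-1}^2+\frac{q-p}{\alpha}J_{-2})\mathbf 1$, so that $|x\rangle$ has weight
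$$h(x)=\frac{x^2-(p-q)^2}{4pq}.$$
Write $\mathsf L(y)$ for the simple Virasoro module of lowest weight $h(y)$, and $\operatorname{Soc}$ for the Virasoro socle. A homogeneous vector is *singular* if all $L_n$ with $n\geq1$ kill it.

The lattice vertex operator algebra (VOA) $V=\bigoplus_{m\in\mathbb Z}F_{p-q+2mpq}$ is graded by the *charge* $m$. Its simple modules are
$$V^+_{r,s}=\bigoplus_{n\text{ even}}F_{sp-rq+npq},\qquad V^-_{r,s}=\bigoplus_{n\text{ odd}}F_{sp-rq+npq}\qquad(1\le r\le p,\ 1\le s\le q).$$
The screening operators $Q_+$ and $Q_-$ are the residues of the vertex operators of $e^{\alpha/p}$ and $e^{-\alpha/q}$. They commute with the Virasoro algebra. The triplet algebra, called $\mathcal M_{p,q}$ in [TW], is the sub-VOA
$$\mathcal W=\ker Q_+\cap\ker Q_-\subset V.$$
Let $\mathcal W^0$ be its charge zero part.

Put $\Delta_n=((n+1)p-1)((n+1)q-1)$, and note that $\Delta_n\equiv n \pmod 2$. Let $U_n$ be the space of singular vectors of weight $\Delta_n$ in $\mathcal W$. We will see in §3 that $\dim U_n=2n+1$ and that $U_n\cap\mathcal W^0$ is a line $\mathbb Cw_n$. Write $U=U_1$ and $\Delta=\Delta_1$. Define
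$$\omega_n(x)=c_n\prod_{i=1}^{(n+1)p-1}\ \prod_{j=1}^{(n+1)q-1}(x+iq-jp),$$
where $c_n\ne0$, and $c_1$ is chosen so that $\omega_1(pq)=1$. This is possible because $pq+iq-jp=0$ would force $i=p$ and $j=q$, which is not a solution. Reversing both ranges shows that $\omega_n(-x)=(-1)^n\omega_n(x)$. So there are polynomials $g_n$ with
$$g_n(h(x))=\omega_n(x)\quad(n\text{ even}),\qquad g_n(h(x))=\omega_n(x)^2\quad(n\text{ odd}).$$

**Theorem.**

1. $\mathcal W$ is strongly generated by $T$ and $U$, and is $C_2$-cofinite. Its Zhu algebra $A(\mathcal W)$ is finite dimensional and is generated by $T$ and $U$.

2. There is a linear identification $U=\mathfrak{sl}_2$ with the following property. Put $(u,v)=\frac12\operatorname{tr}(uv)$ and $u\times v=\frac12[u,v]$. For some polynomial $f$ of degree less than $\Delta/2$, some $c\ne0$, and all $u,v\in U$,
$$u*v=(u,v)\,g_1(T)+f(T)*(u\times v)\quad\text{in }A(\mathcal W),$$
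$$u\cdot v=c\,(u,v)\,T^{\Delta}\quad\text{in }\mathcal W/C_2(\mathcal W).$$

3. For suitably scaled $w_n$, we have $w_n=g_n(T)$ for even $n$ and $w_n*w_n=g_n(T)$ for odd $n$, in both $A(\mathcal W^0)$ and $A(\mathcal W)$. Moreover $g_2(T)=0$ in $A(\mathcal W)$.

4. $\mathcal W$ has exactly $2pq+\frac12(p-1)(q-1)$ simple modules. They are the minimal model modules $\mathsf L(rq-sp)$ for $0<r<p$, $0<s<q$, and the modules $\mathcal X^\pm_{r,s}=\operatorname{Soc}V^\pm_{r,s}$ for $1\le r\le p$, $1\le s\le q$. The lowest weight space of $\mathcal X^-_{r,s}$ has dimension 2. All the other lowest weight spaces have dimension 1, and $U$ acts on them by zero.

5. $\operatorname{Aut}\mathcal W=PGL_2(\mathbb C)$, and each $U_n$ is an irreducible representation.

The $\mathcal X^\pm_{r,s}$ are the modules of that name in [TW]. The multiplication table of [TW] is part 2 in the basis $W_{1,1}=-2e_{12}$, $W_{1,0}=e_{22}-e_{11}$, $W_{1,-1}=e_{21}$. Differentiating part 5 gives charge-raising and charge-lowering derivations of $\mathcal W$, of $A(\mathcal W)$ and of $\mathcal W/C_2(\mathcal W)$, as in [TW].

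**Previous work.** Feigin, Gainutdinov, Semikhatov and Tipunin [FGST] introduced $\mathcal W$ and these modules. Adamović and Milas [AM] proved $C_2$-cofiniteness and the classification for $p=2$, using a logarithmic screening operator and constant term identities.

Parts 1–4 are the main results of Tsuchiya and Wood [TW]. They deform the theory over $\mathbb C[[\epsilon]]$, integrate products of screening currents over twisted cycles, and evaluate the integrals by Jack polynomial theory and the Selberg and Kadell formulas. This produces two derivations, the Frobenius homomorphisms, on which their proof rests. Nakano [N] observed that the cycles defining these derivations need clarification, and refined the construction. To my knowledge this is the only existing route to parts 1–4 for general $p,q$.

Part 5 is due to McRae and Sopin [MS], who use Virasoro tensor categories. Nakano [N] obtains the $\mathfrak{sl}_2$-symmetry from deformed screening operators.

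**What is new.** The contribution is the proof, which changes three steps.

- A dimension count (Lemma 4) replaces the Frobenius homomorphisms. The symmetry is deduced after $C_2$-cofiniteness, from Zhu's theorem.
- A two-term recursion (Lemma 3) replaces every integral evaluation.
- Self-duality identifies the simple modules (§8), so neither multiple screening operators nor Felder complexes are needed.

The use of nilpotent charged generators, and of zero mode eigenvalues on Fock modules, follows [AM, TW].

## 2. Standard inputs

A *factor* of a Virasoro module means a simple subquotient. The following theorem is also the starting point of [TW].

**Theorem FF** (Feigin–Fuchs [FF]; see [IK, Chapter 8]). *Let $x\in\mathbb Z$.*

*(a) The factors of $F_x$ have multiplicity one, every nonzero submodule meets the socle, and*
$$\operatorname{Soc}F_x=\bigoplus_{a,b\in\mathbb Z_{\ge0},\ aq-bp=x}\mathsf L(aq+bp).$$

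*(b) Let $x=sp-rq+npq$ with $0<r<p$ and $0<s<q$. The factors of $F_x$ lie in rows $K\ge|n|$ as follows.*

- *Row $|n|$ has the single middle factor $\mathsf L(x)$.*
- *A row $K>|n|$ with $K-n$ even has the two middle factors $\mathsf L(Kpq\pm(sp-rq))$.*
- *A row with $K-n$ odd has the socle factor $\mathsf L((K+1)pq-rq-sp)$ and the head factor $\mathsf L((K-1)pq+rq+sp)$.*

*A submodule having a head factor has the middle factors of the adjacent rows. A submodule having a middle factor has the socle factors of the adjacent rows.*

We also use that the $\mathsf L(rq-sp)$ with $0<r<p$ and $0<s<q$ are modules for the simple Virasoro VOA [W].

**Zhu's theory** [Z]. For a VOA $B$, the algebra $A(B)$ is a quotient of $B$. Its product is $a*b=\operatorname{Res}_z(1+z)^{\operatorname{wt}a}z^{-1}Y(a,z)b$. The same residue with $z^{-k}$, $k\ge2$, vanishes in $A(B)$. The zero modes $o(a)$ make the lowest weight space, or *top*, of a module into an $A(B)$-module. This gives a bijection between simple $\mathbb N$-graded $B$-modules and simple $A(B)$-modules.

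Strong generators of $B$ generate both $A(B)$ and the commutative algebra $B/C_2(B)$, and $\dim A(B)\le\dim B/C_2(B)$. In $A(B)$, the element $T$ is central and
$$L_{-n}a=(-1)^n\big((n-1)T+\operatorname{wt}a\big)*a\qquad(n\ge1).\tag{1}$$

**Two lemmas of Dong and Mason** [DM, Lemma 3.1 and Proposition 4.1]. Both are short consequences of locality and associativity.

- **(DM1)** If $B$ is a simple VOA and $M$ is a simple module, the map $B\otimes M\to M((z))$, $u\otimes v\mapsto Y(u,z)v$, is injective.
- **(DM2)** For any VOA $B$, the submodule generated by a subset $S$ of a module is spanned by the $a_{(n)}v$ with $a\in B$, $v\in S$ and $n\in\mathbb Z$.

**Leading coefficients.** If $u,v$ are singular and $u$ has weight $\delta$, then $\Theta(z)=Y(u,z)v$ satisfies
$$L_n\Theta=z^n\big(z\partial_z+(n+1)\delta\big)\Theta\qquad(n\ge1).\tag{2}$$
This also holds for vertex operators between Fock modules. By the *leading coefficient* of a series we mean the coefficient of its lowest power of $z$. The leading coefficient of a nonzero solution of (2) is singular.

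Finally, we recall a well-known criterion.

**Lemma 1.** *Let a VOA be generated by a set $\Sigma$ of homogeneous vectors of positive weight. Call a monomial $s^1_{(n_1)}\cdots s^k_{(n_k)}\mathbf 1$, with $s^i\in\Sigma$, normal if all $n_i<0$. If every $s_{(j)}s'$ with $s,s'\in\Sigma$ and $j\ge0$ is a combination of normal monomials, then $\Sigma$ generates strongly.*

*Proof.* Call $\sum\operatorname{wt}s^i$ the size of a monomial. The normal monomials in $s_{(j)}s'$ have size less than $\operatorname{wt}s+\operatorname{wt}s'$. By the formulas for commutators and normally ordered products, exchanging adjacent modes therefore changes a monomial by monomials of smaller size. A mode with $n_i\ge0$ can thus be moved to the right, where it kills $\mathbf 1$. Induct on size. ∎

## 3. $\mathcal W$ as a Virasoro module

For $a,b\ge0$, let $v_{a,b}\in F_{aq-bp}$ be a singular vector generating $\mathsf L(aq+bp)$. Its level is $h(aq+bp)-h(aq-bp)=ab$.

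For $M=V^\pm_{r,s}$, put $d=1$ for the sign $+$ and $d=2$ for the sign $-$. Set
$$y_M=y^\pm_{r,s}=(d+1)pq-rq-sp,$$
$$U_n(M)=\operatorname{span}\{v_{p-r+ip,\ q-s+jq}:\ i,j\ge0,\ i+j=2n+d-1\}.$$
The vector indexed by $(i,j)$ lies in $F_{sp-rq+(i-j)pq}$. Theorem FF(a) now reads
$$\operatorname{Soc}M=\bigoplus_{n\ge0}U_n(M)\otimes\mathsf L(y_M+2npq),\qquad\dim U_n(M)=2n+d.\tag{3}$$
For $V=V^+_{1,1}$, the space $U_n(V)$ has weight $\Delta_n$. It has one basis vector of each charge $-n,\dots,n$, the one of charge zero being $w_n=v_{(n+1)p-1,(n+1)q-1}$. Put $\mathcal X=\operatorname{Soc}V$.

The next statement is known [FGST]. We derive it directly from Theorem FF.

**Proposition 2.** *The vector $w_0$ is a Virasoro descendant of $\mathbf 1$. The space $\mathcal X$ is an ideal of $\mathcal W$, and $\mathcal W/\mathcal X$ is the simple Virasoro VOA. In particular $U_n=U_n(V)$.*

*Proof.* Let $x=p-q+2mpq$ and consider $Q_+:F_x\to F_{x+2q}$. This map is nonzero, since its commutators with the $J_n$ give all modes of the screening current. It kills $\operatorname{Soc}F_x$, since the two socles have no common factor.

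Apply FF(b) with $(r,s,n)=(1,1,2m)$ and $(p-1,1,2m+1)$. Put
$$Z_{2k}=\mathsf L(2kpq+q-p),\qquad Z_{2k+1}=\mathsf L(2kpq+p+q).$$
Let $K_0=2m+1$ if $m\ge0$, and $K_0=2|m|$ otherwise. For $K\ge K_0$, the factor $Z_K$ lies in row $K$ of both modules. In the source, the odd $Z_K$ are head factors and the even ones are middle factors. In the target, the odd ones are middle factors and the even ones make up the socle.

The image of $Q_+$ meets the socle, so it has an even $Z_K$. If the image has an even $Z_K$, then the kernel does not. The kernel then lacks the odd neighbours of $Z_K$, so the image has them. If the image has an odd $Z_K$, it has the even neighbours, being a submodule of the target. Hence the image has every $Z_K$ with $K\geq K_0$, and the kernel has none.

Exchanging $p\leftrightarrow q$ and $J\leftrightarrow-J$ gives the corresponding statement for $Q_-$. Together they exclude from $\mathcal W$ every head and middle factor except the vacuum factor. So $\mathcal W/\mathcal X\cong\mathsf L(p-q)$, and $\mathcal W=V_0+\mathcal X$, where $V_0$ is the Virasoro module generated by $\mathbf 1$. By FF(b), $V_0$ contains the simple module $I$ generated by $w_0$.

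Consider the span of the $a_{(n)}w$ with $a\in I$ and $w\in\mathcal W$. The modes of $I$ preserve Virasoro submodules, and by skew-symmetry they map $V_0$ into $I$. So this span lies in $\mathcal X$. By (DM1), applying these modes to a simple submodule of $\mathcal X$ yields a nonzero Virasoro submodule, hence all of it. So the span equals $\mathcal X$. By skew-symmetry it is also the span of the $w_{(n)}a$, which is an ideal by (DM2). ∎

## 4. Singular vectors in Fock modules

Identify every $F_x$ with $\mathbb C[J_{-1},J_{-2},\dots]$, so that $J_n=n\,\partial/\partial J_{-n}$ for $n>0$. Put $\mu=q/\alpha$. Let
$$\tau_t=\exp\Big(\mu\sum_{n\ge1}\frac{t^n}{n}J_n\Big)$$
be the substitution $J_{-n}\mapsto J_{-n}+\mu t^n$. Define $\deg v$ to be the degree of $\tau_tv$ in $t$. Let $P_v(\ell)$ be the value of $v$ when every $J_{-n}$ is set equal to $\ell/\alpha$. The symbol $\doteq$ means equality up to a nonzero constant.

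**Lemma 3.** *Let $0\ne v\in F_x$ be singular of level $N\ge1$, and put $b=\deg v$. Then $N=ab$ and $x=aq-bp$ for a positive integer $a$, and*
$$P_v(\ell)\doteq\prod_{i=0}^{a-1}\prod_{j=0}^{b-1}(\ell-iq+jp).$$

The product formula is known from Jack polynomial theory [MY, TW]. Our proof is a free field form of the level two differential equation of [BPZ].

*Proof.* We induct on $N$. If $\tau_tv=v$, differentiating in $t$ gives $J_nv=0$ for all $n\ge1$, which is impossible. So $b\ge1$.

Let $v'$ be the coefficient of $t^b$ in $\tau_tv$. Up to a power of $z$, the series $Y(e^{-\mu},z)v$ equals $\exp(-\mu\sum_{n\ge1} J_{-n}z^n/n)\,\tau_{1/z}v$. Its leading coefficient is $v'$. So $v'$ is singular of level $N-b$ in $F_{x-q}$. Thus $P_{v'}\ne0$, either by induction or because $v'$ is a constant.

Let $\langle w\rangle$ denote the value of $w$ at $J_{-n}=(\ell+qt^n)/\alpha$. Put
$$\phi=\langle v\rangle=\sum_{k=0}^b\phi_kt^k,\qquad\theta=t\partial_t,\qquad G=\sum_{n\geq1} nt^n\langle J_nv\rangle.$$
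Then $\phi_0=P_v$ and $\phi_b=P_{v'}$. The chain rule and Euler's identity give
$$\theta\phi=\mu\sum t^n\langle J_nv\rangle,\qquad\theta^2\phi=\mu G+\mu^2\sum t^{m+n}\langle J_mJ_nv\rangle,\qquad(N-\theta)\phi=\frac\ell\alpha\sum\langle J_nv\rangle,$$
with sums over positive indices. On $F_x$ we have, for $n\ge1$,
$$L_n=\sum_{k\ge1}J_{-k}J_{n+k}+\frac12\sum_{0<k<n}J_kJ_{n-k}+\frac{x-n(q-p)}{\alpha}J_n .$$
The contributions of these three terms to $\sum_{n\ge1}t^n\langle L_nv\rangle=0$ are
$$\frac{t(N-\theta)\phi-\frac\ell q\theta\phi}{1-t}-\theta\phi+\frac q\alpha G,\qquad\frac pq\theta^2\phi-\frac p\alpha G,\qquad\frac xq\theta\phi-\frac{q-p}\alpha G.$$
The terms in $G$ cancel. With $\chi(k)=pk^2+xk-qN$, what remains is $\theta(p\theta+x-q-\ell)\phi=t\chi(\theta)\phi$. Equivalently,
$$k(pk+x-q-\ell)\,\phi_k=\chi(k-1)\,\phi_{k-1}.\tag{4}$$

Taking $k=b+1$ gives $\chi(b)=0$. So $x=aq-bp$ with $a=N/b>0$, and $\chi(k)=(k-b)(pk+aq)$. This is nonzero for $0\le k<b$. Applying (4) for $k=1,\dots,b$ gives
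$$P_v\doteq P_{v'}\prod_{j=0}^{b-1}\big(\ell-(a-1)q+jp\big).$$
If $N=b$, we are done. Otherwise, note that two positive numbers $a',b'$ are determined by $a'b'$ and $a'q-b'p$. So the parameters of $v'$ are $(a-1,b)$, and induction finishes the proof. ∎

In particular,
$$\deg v_{a,b}\le b,\quad\text{with equality if }a\ge1.\tag{5}$$

Let $v\in V$ lie at level $N$ in one Fock module. In a matrix element of $Y(v,1)$ between Fock generators, only $J_0$ contributes. If $J_0=\beta$ on the source, each $J_{-n}$ in $v$ contributes $(-1)^{n-1}\beta$. The matrix element is therefore $(-1)^NP_v(-\alpha\beta)$. For $v_{a,b}\in V$ of charge $m$, this gives
$$\langle x+2mpq|\,Y(v_{a,b},1)\,|x\rangle\doteq\prod_{i=1}^a\prod_{j=1}^b(x+iq-jp).\tag{6}$$
We scale $w_n$ so that $o(w_n)|x\rangle=\omega_n(x)|x\rangle$.

## 5. The counting lemma

Let $M=V^\pm_{r,s}$, and let $S\subset\operatorname{Soc}M$ be a $\mathcal W$-submodule of $M$. By (3),
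$$S=\bigoplus_kS_k\otimes\mathsf L(y_M+2kpq),\qquad S_k\subset U_k(M).$$
For $\eta=\sum u\otimes v\in U_m\otimes S_n$, write $Y(\eta,z)=\sum Y(u,z)v$. Take its coefficient of weight $h(y_M+2kpq)$ and project to the $k$-th summand of $S$. This defines a linear map
$$\lambda_k:U_m\otimes S_n\to S_k.$$

If $\eta\neq0$, then $Y(\eta,z)\ne0$ by (DM1), and its leading coefficient is singular by (2). So the leading coefficient is $\lambda_k(\eta)$, for the least $k$ with $\lambda_k(\eta)\ne0$.

**Lemma 4.** *The map $(\lambda_0,\dots,\lambda_{m+n}):U_m\otimes S_n\to S_0\oplus\dots\oplus S_{m+n}$ is injective.*

*Proof.* Otherwise some $Y(\eta,z)$ has its leading coefficient in $U_{m+n+e}(M)$ with $e\ge1$. Replace $\eta$ by a suitable component of fixed total $J_0$-eigenvalue in $U_m\otimes U_n(M)$. We may then assume that the leading coefficient is a single vector $v_{a,b}$, with index $(i,j)$ as in §3.

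Consider a basis tensor $u\otimes v=v_{a_1,b_1}\otimes v_{a_2,b_2}$ occurring in $\eta$, with indices $(i_1,j_1)$ and $(i_2,j_2)$. Comparing $i-j$ and $i+j$ gives $i=i_1+i_2+e$ and $j=j_1+j_2+e$. Hence
$$a\ge1,\qquad b=b_1+b_2+1+(e-1)q>b_1+b_2.\tag{7}$$

The commutator formula $[J_k,Y(u,z)]=\sum_{l\ge0}\binom klz^{k-l}Y(J_lu,z)$ exponentiates to
$$\tau_tY(u,z)v=(1-tz)^{-(i_1-j_1)q/2}\;Y(\tau_{t/(1-tz)}u,z)\,\tau_tv,$$
because $\mu J_0u=\frac12(i_1-j_1)q\,u$. Since $b_1=(j_1+1)q-1$ and $i_1+j_1=2m$, it follows that
$$(1-tz)^{(m+1)q-1}\,\tau_tY(u,z)v=Y\big((1-tz)^{b_1}\tau_{t/(1-tz)}u,\,z\big)\,\tau_tv .$$
By (5) and (7), the right side is a polynomial in $t$ of degree at most $b_1+b_2<b$.

The prefactor on the left is the same for all terms of $\eta$. So $(1-tz)^{(m+1)q-1}\tau_tY(\eta,z)$ has degree less than $b$ in $t$. But its leading coefficient in $z$ is $\tau_tv_{a,b}$, which has degree $b$ by (5). This is a contradiction. ∎

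**Corollary 5.** *If $S_n=U_n(M)$, then $S_k=U_k(M)$ for all $k\le2n$. Every nonzero vector of such a $U_k(M)$ is the leading coefficient of $Y(\eta,z)$ for some $\eta\in U_n\otimes U_n(M)$.*

*Proof.* We have
$$(2n+1)(2n+d)=\sum_{k=0}^{2n}(2k+d).$$
So for $m=n$ the injection of Lemma 4 maps onto $\bigoplus_{k\le2n}U_k(M)$. Take for $\eta$ the preimage of the given vector. ∎

## 6. Proof of parts 1 and 2

**Generation.** By Proposition 2, Corollary 5 applies to $S=\mathcal X$. So a subalgebra containing $U_n$ contains $U_0,\dots,U_{2n}$. Hence $T$ and $U$ generate $\mathcal W$.

**The operator product.** Put
$$D=\Delta_2-2\Delta=pq+p+q-1>0.$$
For $u,v\in U$, the coefficient of $z^j$ in $Y(u,z)v$ lies in $\mathcal X$ and has weight $2\Delta+j$. For $j<D$ it therefore lies in the summands $n=0,1$ of (3).

In a simple Virasoro module, consider the solutions of (2), with $\delta=\Delta$, whose coefficient of $z^j$ has weight $2\Delta+j$. They form a space of dimension at most one, because a nonzero solution must begin with a lowest weight vector. Since $w_0$ descends from $\mathbf 1$, we conclude that
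$$Y(u,z)v=\kappa(u,v)\,\Phi(z)\mathbf 1+\Psi(z)\,\nu(u,v)+O(z^D).\tag{8}$$
Here $\kappa:U\otimes U\to\mathbb C$ and $\nu:U\otimes U\to U$ are linear. The series $\Phi$ and $\Psi$ do not depend on $u,v$. Their coefficients of $z^j$ are polynomials in the $L_{-n}$, of levels $2\Delta+j$ and $\Delta+j$ respectively. We may assume that $L_{-1}$ does not occur in $\Phi$.

By (8) and the PBW theorem, the $u_{(j)}v$ with $j\ge0$ satisfy the hypothesis of Lemma 1. So do the products involving $T$, since $U$ consists of singular vectors. Thus $T$ and $U$ generate $\mathcal W$ strongly.

By (1) and (8), there are polynomials $g$ and $f$ such that
$$u*v=\kappa(u,v)\,g(T)+f(T)*\nu(u,v)\quad\text{in }A(\mathcal W).\tag{9}$$
The degree of $f$ is at most $\Delta/2$, and so less than $\Delta/2$ because $\Delta$ is odd.

**The structure constants.** One module determines $\kappa$ and $\nu$. The top of $V^-_{p,q}$ has basis $|pq\rangle,|{-pq}\rangle$ and weight $h_*=h(pq)$. By (6), $U$ acts on it as follows.

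- The vector $v_{3p-1,q-1}$, of charge $1$, acts as a nonzero multiple of $e_{12}$. A vanishing factor in (6) would need $q\mid j$.
- The vector $v_{p-1,3q-1}$, of charge $-1$, acts as a nonzero multiple of $e_{21}$. A vanishing factor would need $p\mid i$.
- The vector $w_1$ acts as $e_{11}-e_{22}$, since $\omega_1(\pm pq)=\pm1$.

Use this action to identify $U$ with $\mathfrak{sl}_2$. Then (9) gives the matrix identity
$$uv=\kappa(u,v)\,g(h_*)+f(h_*)\,\nu(u,v).$$
The scalar part of $uv$ is $(u,v)$ and its traceless part is $u\times v$. So $g(h_*)$ and $f(h_*)$ are nonzero. After rescaling $\Phi$ and $\Psi$, we have
$$\kappa(u,v)=(u,v),\qquad\nu(u,v)=u\times v.\tag{10}$$

For $u=v=w_1$, the derivation of (9) takes place inside $\mathcal W^0$. It gives $w_1*w_1=g(T)$ in $A(\mathcal W^0)$. Acting on $|x\rangle$ shows that $g=g_1$. This proves the first formula of part 2.

**$C_2$-cofiniteness.** A monomial in the $L_{-n}$, $n\ge1$, maps $\mathcal W$ into $C_2(\mathcal W)$ unless it is a power of $L_{-2}$. The constant term of $\Psi$ has odd level, so it contains no such power. Hence (8) gives
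$$u\cdot v=c\,(u,v)\,T^\Delta\quad\text{in }\mathcal W/C_2(\mathcal W),$$
where $c$ is the coefficient of $L_{-2}^\Delta$ in the constant term of $\Phi$. By (1), $c$ is also the coefficient of $T^\Delta$ in $g_1(T)$. So $c\ne0$.

In this commutative algebra the classes of $e_{12}$ and $e_{21}$ have square zero, while their product is $\frac c2T^\Delta$. Therefore $T^{2\Delta}=0$. Since $w_1\cdot w_1=cT^\Delta$, all four generators are nilpotent. So $\mathcal W/C_2(\mathcal W)$ is finite dimensional. Parts 1 and 2 follow. ∎

## 7. Proof of parts 5 and 3

The group $PGL_2$ acts on $U=\mathfrak{sl}_2$ by conjugation, preserving $(u,v)$ and $u\times v$.

**Lemma 6.** *For each $h\in\mathbb C$ there is at most one simple $\mathcal W$-module of lowest weight $h$. Its top has dimension 2 if $g_1(h)\ne0$. Otherwise its top has dimension 1, and $U$ acts on it by zero. For $\gamma\in PGL_2$, the actions $u\mapsto o(u)$ and $u\mapsto o(\gamma u)$ on the top are conjugate.*

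*Proof.* The top is a simple module for $A_h=A(\mathcal W)/(T-h)$. By part 2, this algebra is spanned by $1$ and $U$.

Suppose $g_1(h)=0$. The image of $U$ in $A_h$ is an ideal whose elements have square zero. It therefore kills every simple module, and the claims follow.

Suppose $g_1(h)\ne0$ and $A_h\ne0$. The classes of $e_{12}$ and $e_{21}/g_1(h)$ have square zero and anticommutator $1$. They generate a copy of the matrix algebra $M_2(\mathbb C)$, which is all of $A_h$ by dimension. So $A_h=\mathbb C\oplus U$ has a unique simple module. By part 2, $\gamma$ extends to an automorphism of $A_h$, which gives the last claim. ∎

**Lemma 7.** *Every $M=V^\pm_{r,s}$ contains a simple $\mathcal W$-submodule.*

*Proof.* Let $\Omega$ be the finite set of eigenvalues of $T$ on $A(\mathcal W)$. Every nonzero subquotient of $M$ has its lowest weight in $\Omega$. So a nonzero submodule is simple if it minimises the total dimension of its weight spaces with weights in $\Omega$. ∎

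**Proof of part 5.** Fix $\gamma\in PGL_2$. In $\mathcal W\oplus\mathcal W$ with componentwise operations, let $\widetilde{\mathcal W}$ be the subalgebra generated by $T\oplus T$ and the $u\oplus\gamma u$ for $u\in U$. By (10), these generators again satisfy (8). By Lemma 1 they generate $\widetilde{\mathcal W}$ strongly, so they generate its Zhu algebra. Both projections $\pi_1,\pi_2:\widetilde{\mathcal W}\to\mathcal W$ are surjective.

Let $S\subset V$ be a simple $\mathcal W$-submodule. Its pullbacks along $\pi_1$ and $\pi_2$ are simple, and their tops are isomorphic by Lemma 6. By Zhu's theorem the pullbacks are isomorphic, so they have the same annihilator.

By (DM1), no nonzero element of $\mathcal W$ annihilates $S$. Hence $\ker\pi_1=\ker\pi_2$. These kernels meet in zero, so both vanish. Thus $\pi_2\pi_1^{-1}$ is an automorphism of $\mathcal W$ extending $\gamma$.

Conversely, an automorphism of $\mathcal W$ fixes $T$, so it preserves $U$ and is determined by its restriction to $U$. By (8) and (10), this restriction preserves $\times$. So it lies in $\operatorname{Aut}\mathfrak{sl}_2=PGL_2$.

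The action is algebraic, because $T$ and $U$ generate $\mathcal W$. The element $\operatorname{diag}(t,1)$ acts by $t^m$ in charge $m$, since it does so on the generators. Thus $U_n$ has each weight $-n,\dots,n$ exactly once, and it is irreducible. ∎

**Proof of part 3.** For $S=\mathcal X$, the map $\lambda_{n+1}:U_1\otimes U_n\to U_{n+1}$ is $PGL_2$-equivariant. It is nonzero by Lemma 4, because $\lambda_0,\dots,\lambda_n$ kill the tensor of charge $n+1$. By the Clebsch–Gordan rule, it is a nonzero multiple of the multiplication of binary forms of degrees $2$ and $2n$. Hence $\lambda_{n+1}(w_1\otimes w_n)\doteq w_{n+1}$.

A Virasoro submodule of $\mathcal X$ contains the isotypic components of its elements. By induction, the subalgebra generated by $T$ and $w_1$ contains every $w_n$, so it equals $\mathcal W^0$. By (8) and Lemma 1, the generation is strong. Since $w_1*w_1=g_1(T)$,
$$A(\mathcal W^0)=\mathbb C[T]+\mathbb C[T]*w_1 .$$
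The action on the vectors $|x\rangle$ defines a homomorphism $A(\mathcal W^0)\to\mathbb C[x]$, with $T\mapsto h(x)$ and $w_n\mapsto\omega_n(x)$. It is injective, because $h$ is even and nonconstant while $\omega_1$ is odd and nonzero. The stated relations follow in $A(\mathcal W^0)$, and hence in $A(\mathcal W)$.

Finally, Corollary 5 gives $\eta\in U\otimes U$ with $Y(\eta,z)=z^Dw_2+O(z^{D+1})$. Thus
$$w_2=\operatorname{Res}_z(1+z)^\Delta z^{-D-1}Y(\eta,z).$$
This vanishes in $A(\mathcal W)$ because $D+1\ge2$. So $g_2(T)=0$. ∎

## 8. Proof of part 4

**The possible lowest weights.** The nonnegative roots of $\omega_n$ are the numbers $iq-jp\ge0$ with $0<i<(n+1)p$ and $0<j<(n+1)q$. If $j>q$, then $i>p$, and we may subtract $(p,q)$ from $(i,j)$. So we may take $j=s\le q$ and $i=kp-r$, with $1\le r\le p$ and $1\le k\le n+1$. The cases $k=1,2,3$ give, respectively,
$$\mathcal K=\{|rq-sp|:0<r<p,\ 0<s<q\},\qquad\{y^+_{r,s}\},\qquad\{y^-_{r,s}\}.$$

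We use three consequences of coprimality.

- The only coincidences in $\mathcal K$ come from $(r,s)\leftrightarrow(p-r,q-s)$. So $|\mathcal K|=\frac12(p-1)(q-1)$.
- No element of $\mathcal K$ equals $aq+bp$ with $a,b\ge0$. Indeed, $rq-sp=aq+bp$ would make $r-a$ a positive multiple of $p$.
- The $2pq$ numbers $y^\pm_{r,s}$ do have this form, and they are distinct modulo $2pq$.

So the three sets are disjoint. Under $y\mapsto h(y)$, the first two give the roots of $g_1$, and all three give the roots of $g_2$. By part 3 and Lemma 6, there are at most $2pq+|\mathcal K|$ simple modules, and their tops are as stated.

For $y\in\mathcal K$, the module $\mathsf L(y)$ is a simple module for the Virasoro VOA $\mathcal W/\mathcal X$. It remains to show that $\operatorname{Soc}M$ is a simple $\mathcal W$-module for each $M=V^\pm_{r,s}$. Let $S\subset M$ be a simple $\mathcal W$-submodule, as in Lemma 7. We prove that $S=\operatorname{Soc}M$.

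**$S$ lies in the socle.** The contragredient $S'$ is simple and has the same lowest weight as $S$. So $S'\cong S$ by Lemma 6.

Suppose that $\bar S=S/(S\cap\operatorname{Soc}M)$ is nonzero. Its graded dual is a nonzero Virasoro submodule of $S'\cong S\subset M$. By FF(a) and (3), this submodule contains some $\mathsf L(y)$ with $y=y_M+2npq$ and $n\ge0$. Dually, $\mathsf L(y)$ is a quotient of $\bar S$. It is therefore a factor of $F_x/\operatorname{Soc}F_x$ for some $F_x\subset M$, and so $|x|\le y$.

The definitions of $M$ and $y_M$ show that $a=(y+x)/2q$ and $b=(y-x)/2p$ are integers. They are nonnegative, so $\mathsf L(y)$ also occurs in $\operatorname{Soc}F_x$. This contradicts multiplicity one.

**$S$ is the whole socle.** Write $S_k\subset U_k(M)$ as in §5. The lowest weight of $S$ has the form $h(y_M+2npq)$ and is a root of $g_2$. The list above forces $n=0$. Then $\dim S_0=d$ by Lemma 6, so $S_0=U_0(M)$.

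Lemma 4 embeds $U\otimes S_0$ in $S_0\oplus S_1$. If $d=2$, this gives $\dim S_1\ge4$. If $d=1$, then $\lambda_0(u\otimes v)=o(u)v=0$ by Lemma 6, so $\dim S_1\ge3$. In both cases $S_1=U_1(M)$. Applying Corollary 5 with $n=1,2,4,\dots$ gives $S_k=U_k(M)$ for all $k$.

Hence $S=\operatorname{Soc}M$, and the Theorem is proved. ∎
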